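\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\var}{\text{-}\mathrm{var}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
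\renewcommand{\theassumption}{\Alph{assumption}}

\title{Well-posedness of energy solutions to singular SPDEs\\ through the forward equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gr\"afner, Perkowski and Popat that energy solutions of bilinear singular SPDEs on a Gelfand triple are unique in law and Markov, leave the white noise invariant, and are ergodic when the dissipation is nondegenerate. Scaling critical equations are included. By duality, the energy estimate says that the occupation density of a solution has one derivative in $L^2$. We test the forward equation for this density against its own chaos truncations. No resolvent, generator domain, commutator estimate or backward equation is needed. We also construct solutions without assuming an eigenbasis or a nuclear space of test functions.

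\vspace{10pt}
\noindent\textbf{MSC2020 subject classification:} 60H17, 60H07, 35Q84\\
\noindent\textbf{Keywords:} Energy solutions, forward equation, occupation density, Wiener chaos
\end{abstract}

\section{Introduction}

In a singular SPDE the noise is so rough that the nonlinearity cannot be evaluated at the solution. Regularity structures~\cite{Hai14} and paracontrolled distributions~\cite{GIP15} resolve this path by path, provided that the equation is subcritical. If there is a Gaussian invariant measure, one can instead define only the time integral of the nonlinearity and describe solutions by martingale conditions.

Such \emph{energy solutions} go back to Gon\c{c}alves and Jara~\cite{GoJ14} and to Gubinelli and Jara~\cite{GuJ13}. Gubinelli and Perkowski proved their uniqueness for the stochastic Burgers equation, first by the Cole--Hopf transform~\cite{GP18} and then by solving the backward equation~\cite{GP20}. Gr\"afner and Perkowski simplified the second method and reached critical equations, see~\cite{Per24,Gra25}. Together with Popat~\cite{GPP24} they obtained a general theorem for
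\begin{equation}\label{eq:spde}
 \partial_t u=-Au+{:}B(u,u){:}+\sqrt{2A}\,\xi
\end{equation}
on a Gelfand triple $V\subset H\subset V^*$, where $\xi$ is a space-time white noise over $H$. Their proof solves truncated resolvent equations for the formal generator $\cL$ and obtains a semigroup from the Lumer--Phillips theorem. A commutator estimate identifies its domain and gives a core property. The martingale problem is then extended to this domain and to time-dependent functions, and uniqueness follows by duality. A variant developed in~\cite{Gra25} and used in~\cite{GG25} treats the backward equation by PDE methods.

Here we show that no equation for $\cL$ has to be solved, because the process already provides the function that we need. Let $p_t$ be the density of $u_t$ with respect to the white noise, and let $r_t=\int_0^tp_s\dd s$. The energy estimate bounds $\E\int_0^tF(u_s)\dd s=(r_t,F)$ by the $\cH^{-1}$ norm of $F$. Hence $r_t\in\cH^1$, and It\^o's formula gives $p_t-p_0=\cL^*r_t$. We test this against the chaos components of $r_t$ up to order $m$. The nonlinearity cancels except for one term, of size at most
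\[
 C(m+1)\,\|r_t^{(m)}\|_{\cH^1}\,\|r_t^{(m+1)}\|_{\cH^1}.
\]
The product of the two norms is summable in $m$, so this term vanishes along a subsequence. For the difference of two solutions we get $\partial_t\|r_t\|^2\le0$, which is uniqueness.

The truncation argument is not new. Horv\'ath, T\'oth and Vet\H{o}~\cite[Prop.~1]{HTV12} used it to simplify the graded sector condition of~\cite{SVY00}, and it underlies Carleman's criterion for Jacobi matrices. Deducing uniqueness in law from the forward equation is also classical, see~\cite[Thm.~4.4.2]{EK86} and~\cite{Fig08,LBL19}. The importance of injectivity of $\lambda-\cL$ and $\lambda-\cL^*$ on $\cH^1$ is pointed out in~\cite{GrP24}, where it is used to obtain a core. Our contribution is to apply the truncation directly to the occupation density, which removes all the operator theory. We also need a bound for the nonlinearity from~\cite{GPP24} and an It\^o formula in the manner of~\cite{GP20}. Both are proved below.

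\subsection*{Statement of the main results}

Let $V\subset H\subset V^*$ be a Gelfand triple of separable Hilbert spaces with $\|\cdot\|_V\ge\|\cdot\|_H$ and pairing $\langle\cdot,\cdot\rangle$. Fix a dense subspace $S\subset V$ and put $\|f\|_{\dot V}^2=\|f\|_V^2-\|f\|_H^2$. We write $V\otimes_sH$ for the closure, in the Hilbert tensor product $V\otimes H$, of the finite symmetric tensors over $V$. The law of the white noise on $H$ is denoted by $\mu$.

\begin{assumption}\label{A}
The operator $A\in L(V,V^*)$ is symmetric, $A(S)\subset H$, and $\langle Af,f\rangle\simeq\|f\|_{\dot V}^2$ for $f\in V$.
\end{assumption}

\begin{assumption}\label{B}
The map $B:V\times V\to V^*$ is bilinear and symmetric, and it extends to a linear map on $V\otimes_sH$. For $f\in V$ and $\varphi\in V\otimes_sH$,
\[
 \langle B(f,f),f\rangle=0,\qquad |\langle B(\varphi),f\rangle|\lesssim\|\varphi\|_{V\otimes H}\|f\|_{\dot V}.
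\]
\end{assumption}

The last assumption is used only for existence.

\begin{assumption}\label{C}
There are $\alpha>0$, operators $\rho_N\in L(H,V)$ and positive numbers $\varepsilon_N\to0$ such that, for $f\in S$ and $\varphi\in V\otimes_sH$,
\begin{equation}\label{eq:rate}
 \|\rho_N\|_{L(H,H)}+\varepsilon_N^\alpha\|\rho_N\|_{L(H,V)}\lesssim1,\qquad
 |\langle B(\rho_N^{\otimes2}\varphi-\varphi),f\rangle|\lesssim_f\varepsilon_N\|\varphi\|_{V\otimes H}.
\end{equation}
Moreover, $\inf_N\varepsilon_{N+1}/\varepsilon_N>0$.
\end{assumption}

Energy solutions are recalled in Definition~\ref{def:energy}. Let $\nu$ be a probability measure with a density in $L^2(\mu)$.

\begin{theorem}[Existence, Theorem~\ref{thm:existence} below]\label{thm:intro-ex}
Under Assumptions~\ref{A}, \ref{B} and~\ref{C}, equation~\eqref{eq:spde} has an energy solution with initial law $\nu$.
\end{theorem}

\begin{theorem}[Uniqueness, Theorem~\ref{thm:uniqueness} below]\label{thm:intro-un}
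Under Assumptions~\ref{A} and~\ref{B}, all energy solutions of~\eqref{eq:spde} with initial law $\nu$ have the same law. They are Markov processes, with a transition semigroup that does not depend on $\nu$ and preserves $\mu$. If $\|\cdot\|_{\dot V}$ vanishes only at $0\in V$, then $\mu$ is ergodic.
\end{theorem}

Theorem~\ref{thm:intro-un} is the main theorem of~\cite{GPP24}. Their existence theorem requires in addition that $A$ has an eigenbasis and that $S$ is a nuclear Fr\'echet space. They expected the first of these conditions to be removable.

\begin{remark}[Comparison of hypotheses]\label{rmk:hyp}
Assumptions~\ref{A} and~\ref{B} and the bounds~\eqref{eq:rate} are among the standing assumptions of~\cite{GPP24}. We spell out two points that are implicit there.
\begin{enumerate}[(a)]
\item The definition of an energy solution involves a sequence of regularizations, and~\cite[Def.~2.18]{GPP24} does not say in what sense they approximate $B$. Some convergence is needed in the proof of their It\^o formula~\cite[Lem.~3.6]{GPP24}, in order to identify the limit of the regularized generators. We ask only for the pointwise convergence~\eqref{eq:approx}. This holds for the sequence in their standing assumptions, and for every sequence admitted in their criterion~\cite[Thm.~2.20]{GPP24}. We claim nothing for sequences that do not approximate $B$.
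\item The existence proof in~\cite{GPP24} chooses $N$ with $\varepsilon_N$ comparable to a given small number. The condition on $\varepsilon_{N+1}/\varepsilon_N$ makes this choice possible. Without it the existence statement is false, see Example~\ref{ex:lacunary}.
\end{enumerate}
\end{remark}

\subsection*{Structure of the paper}

Section~\ref{sec:setup} introduces the spaces, the generator and energy solutions. Section~\ref{sec:forward} treats the forward equation, Section~\ref{sec:construction} constructs solutions, and Section~\ref{sec:uniqueness} proves Theorem~\ref{thm:intro-un}. Section~\ref{sec:examples} contains two examples. Uniqueness in law and the Markov property do not use Section~\ref{sec:construction} or the appendix.

\section{Functional analytic setting}\label{sec:setup}

Assumptions~\ref{A} and~\ref{B} are in force from now on. For ease of notation we take $\dim H=\infty$.

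\subsection{Function spaces}

Applying the Gram--Schmidt procedure in $H$ to a countable $V$-dense subset of $S$, we get an orthonormal basis $(e_k)\subset S$ of $H$ whose span is dense in $V$. We realize $\mu$ as the standard Gaussian product measure on $\R^\N$, with coordinates $\eta_k$, and set $\eta(h)=\sum_k\langle h,e_k\rangle\eta_k$. The inner product and norm of $L^2(\mu)$ are $(\cdot,\cdot)$ and $\|\cdot\|$.

Let $\cC$ consist of the functions $F=\Phi(\eta(f_1),\dots,\eta(f_m))$ with $\Phi$ a polynomial and $f_i\in S$. Their gradient is $DF=\sum_i\partial_i\Phi(\eta(f_1),\dots,\eta(f_m))f_i$. We mostly work with the polynomials $\cP_N$ in $\eta_1,\dots,\eta_N$ and with $\cP=\bigcup_N\cP_N$. For $G\in\cP$ we have $DG=\sum_k\partial_kG\,e_k$ and $D^2G=\sum_{i,j}\partial_{ij}G\,e_i\otimes e_j$.

We use the following standard facts~\cite[Ch.~1]{Nua06}. The projection $G\mapsto G^{(n)}$ onto the $n$-th Wiener chaos preserves $\cP$, and $\partial_k$ lowers the order of a chaos by one. On a finite sum of chaoses all $L^q(\mu)$ norms with $1\le q<\infty$ are equivalent. For $G\in\cP$,
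\begin{equation}\label{eq:gauss}
 \E_\mu[\eta_iG]=\E_\mu\partial_iG,\qquad
 \E_\mu[(\eta_i\eta_j-\delta_{ij})G]=\E_\mu\partial_{ij}G,\qquad
 \sum_k\|\partial_kG^{(n)}\|^2=n\|G^{(n)}\|^2.
\end{equation}

Define
\[
 \cE(F,G)=\E_\mu\langle A\,DF,DG\rangle,\qquad \|F\|_1^2=\|F\|^2+\cE(F,F),
\]
and let $\cH^1$ be the completion of $\cC$ in this norm. Approximating the $f_i$ in $V$ shows that $\cP$ is dense in $\cH^1$. Different chaoses are $\cE$-orthogonal, so $\|F\|_1^2=\sum_n\|F^{(n)}\|_1^2$. With $a_{jk}=\langle Ae_j,e_k\rangle$, the operator
\[
 \cL_0F=\sum_{j,k}a_{jk}\partial_{jk}F-\sum_k\eta(Ae_k)\partial_kF\in L^2(\mu),\qquad F\in\cP,
\]
satisfies $(\cL_0F,G)=-\cE(F,G)$ by~\eqref{eq:gauss}. Thus an element of $\cH^1$ that vanishes in $L^2(\mu)$ is orthogonal to $\cP$ in $\cH^1$, hence zero. We obtain a Gelfand triple $\cH^1\subset L^2(\mu)\subset\cH^{-1}$, with dual norm $\|\cdot\|_{-1}$ and pairing again written $(\cdot,\cdot)$. Up to equivalent norms, these are the spaces $\cH^{\pm1}_0$ of~\cite{GPP24}.

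\begin{lemma}\label{lem:hessian}
For $G,Q\in\cP$ and $n\ge1$,
\[
 \E_\mu\|D^2G^{(n)}\|_{V\otimes H}^2\lesssim n^2\|G^{(n)}\|_1^2,\qquad
 \|\E_\mu D^2(QG)\|_{V\otimes H}\lesssim_Q\|G\|_1.
\]
\end{lemma}

\begin{proof}
For $G=G^{(n)}$, two applications of the last identity in~\eqref{eq:gauss} give
\[
 \E_\mu\|D^2G\|_{V\otimes H}^2=\sum_k\E_\mu\|\partial_kDG\|_V^2=(n-1)\E_\mu\|DG\|_V^2
 =(n-1)\big(n\|G\|^2+\E_\mu\|DG\|_{\dot V}^2\big).
\]
This is the first bound. By~\eqref{eq:gauss}, components of $G$ of order above $\deg Q+2$ do not contribute to $\E_\mu D^2(QG)$, so we may discard them. The product rule, H\"older's inequality and the equivalence of norms then give $\|QG\|_1\lesssim_Q\|G\|_1$. Since $\E_\mu D^2(QG)=D^2(QG)^{(2)}$, the second bound follows from the first.
\end{proof}

\subsection{The generator}

For $\rho\in L(H,V)$ and $f\in V$, the regularized nonlinearity $\langle{:}B(\rho\eta,\rho\eta){:},f\rangle$ is
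\[
 b_f^\rho=\sum_{i,j}\langle B(\rho e_i,\rho e_j),f\rangle(\eta_i\eta_j-\delta_{ij}).
\]
Its coefficients are those of the bounded functional $\langle B(\rho^{\otimes2}\,\cdot),f\rangle$ on $H\otimes_sH$. So the series converges in the second chaos, and $\|b_f^\rho\|\lesssim\|\rho\|_{L(H,V)}\|\rho\|_{L(H,H)}\|f\|_V$. By~\eqref{eq:gauss},
\[
 (Qb_f^\rho,G)=\big\langle B\big(\rho^{\otimes2}\,\E_\mu D^2(QG)\big),f\big\rangle,\qquad Q,G\in\cP.
\]
Lemma~\ref{lem:hessian} allows us to drop $\rho$ and to define $Qb_f\in\cH^{-1}$ by
\begin{equation}\label{eq:Qb}
 (Qb_f,G)=\big\langle B\big(\E_\mu D^2(QG)\big),f\big\rangle.
\end{equation}
For $Q=1$ we write $b_f$. Then $\|b_f\|_{-1}\lesssim\|f\|_V$. Under~\eqref{eq:rate} we have $\|b_f^{\rho_N}-b_f\|_{-1}\lesssim_f\varepsilon_N$, so $b_f$ is the distribution $\langle{:}B(\eta,\eta){:},f\rangle$ of~\cite{GPP24}.

We say that $(\rho_N)\subset L(H,V)$ \emph{approximates $B$ at $f$} if
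\begin{equation}\label{eq:approx}
 \langle B(\rho_N^{\otimes2}\varphi),f\rangle\to\langle B(\varphi),f\rangle\qquad\text{for every }\varphi\in V\otimes_sH.
\end{equation}
In that case $Qb_f^{\rho_N}\to Qb_f$ weakly in $\cH^{-1}$ for all $Q\in\cP$, because $G\mapsto\E_\mu D^2(QG)$ extends to a bounded map $\cH^1\to V\otimes_sH$.

The formal generator of~\eqref{eq:spde} is
\[
 \cL:\cP\to\cH^{-1},\qquad \cL F=\cL_0F+\sum_k(\partial_kF)\,b_{e_k}.
\]

\begin{lemma}[Structure of the generator]\label{lem:generator}
For $F,G\in\cP$ let $\cT_n(G,F)=\E_\mu\langle B(D^2G^{(n+1)}),DF^{(n)}\rangle$. Then
\begin{gather}
 (\cL F,G)=-\cE(F,G)+\sum_{n\ge0}\big(\cT_n(G,F)-\cT_n(F,G)\big),\label{eq:structure}\\
 |\cT_n(G,F)|\lesssim(n+1)\,\|G^{(n+1)}\|_1\|F^{(n)}\|_1.\label{eq:sector}
\end{gather}
\end{lemma}

\begin{proof}
Let $\beta_{ijk}=\langle B(e_i,e_j),e_k\rangle=\beta_{jik}$. A trilinear form that vanishes on the diagonal has zero symmetrization, so
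\begin{equation}\label{eq:cyclic}
 \beta_{ijk}+\beta_{ikj}+\beta_{jki}=0.
\end{equation}
By~\eqref{eq:Qb} and the product rule,
\[
 (\cL F-\cL_0F,G)=\sum_{i,j,k}\beta_{ijk}\,\E_\mu\big[\partial_{ij}G\,\partial_kF+2\,\partial_iG\,\partial_{jk}F+G\,\partial_{ijk}F\big].
\]
The third term sums to zero by~\eqref{eq:cyclic}. In the second we may replace $2\beta_{ijk}$ by $\beta_{ijk}+\beta_{ikj}=-\beta_{jki}$. This leaves
\[
 \E_\mu\langle B(D^2G),DF\rangle-\E_\mu\langle B(D^2F),DG\rangle,
\]
and orthogonality of the chaoses gives~\eqref{eq:structure}. The bound~\eqref{eq:sector} follows from Assumption~\ref{B}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:hessian}.
\end{proof}

\subsection{Energy solutions}

Let $u=(u_t(f))_{t\ge0,f\in S}$ be adapted to a filtration $(\cF_t)$ with the usual conditions. For $F\in\cC$ we obtain $F(u_t)$ by substituting $u_t(f_i)$ for $\eta(f_i)$. We call $u$ \emph{admissible} if, for all $f\in S$, $F\in\cC$ and $T>0$,
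\begin{enumerate}[i.]
\item $t\mapsto u_t(f)$ is continuous;
\item $\sup_{t\le T}|\E F(u_t)|\lesssim_T\|F\|$;
\item (energy estimate) $\E\sup_{t\le T}|\int_0^tF(u_s)\dd s|\lesssim_T\|F\|_{-1}$.
\end{enumerate}
By iii, the map $I(F)=\int_0^\cdot F(u_s)\dd s$ extends continuously to $\cH^{-1}$, with values in $L^1(\P;C[0,T])$ for every $T$.

Condition ii, applied to squares of linear functions, shows that $u_t(f)=\sum_k\langle f,e_k\rangle u_t(e_k)$ in $L^2(\P)$. We therefore identify $u_t$ with $(u_t(e_k))_k\in\R^\N$. It also gives $g_t\in L^2(\mu)$, locally bounded in $t$, with $\E F(u_t)=(g_t,F)$ for $F\in\cP$. For $f$ in the span of the $e_k$, this identity extends to $\cosh\eta(f)$ by monotone convergence of the power series, and then to $e^{i\eta(f)}$ by dominated convergence. So $u_t$ has law $g_t\mu$. In particular, for every $F\in L^2(\mu)$ the variable $F(u_t)$ is defined and $I(F)=\int_0^\cdot F(u_s)\dd s$.

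\begin{definition}\label{def:energy}
An admissible process $u$ is an \emph{energy solution} of~\eqref{eq:spde} if for every $f\in S$:
\begin{enumerate}[i.]
\setcounter{enumi}{3}
\item $M^f=u(f)-u_0(f)+I(\eta(Af))-I(b_f)$ is a martingale with $[M^f]_t=2t\langle Af,f\rangle$;
\item there are $p\in[1,2)$ and a sequence $(\rho_N)$ approximating $B$ at $f$ such that, on every interval $[0,T]$, the $p$-variation norm $\|I(b_f^{\rho_N})-I(b_f)\|_{p\var}$ tends to $0$ in probability.
\end{enumerate}
An admissible process is a \emph{martingale solution} if $M^F=F(u)-F(u_0)-I(\cL F)$ is a martingale for every $F\in\cP$.
\end{definition}

The next lemma uses Young integration, as does~\cite[Lem.~4.14]{GP20}. We need Young's inequality~\cite[Ch.~6]{FV10}: for continuous paths with $x_0=0$ and for $1/p+1/q>1$, one has $|\int_0^tx\dd y|\lesssim\|x\|_{q\var}\|y\|_{p\var}$.

\begin{lemma}[It\^o formula]\label{lem:ito}
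Every energy solution is a martingale solution.
\end{lemma}

\begin{proof}
Fix $F\in\cP_m$ and $t>0$. For $k\le m$, let $b_k^N$ be the approximations of $b_{e_k}$ from condition v, and let $p<2$ be the largest of the $m$ exponents. Choose $q>2$ with $1/p+1/q>1$. Put
\[
 X_k=u(e_k),\qquad X_k^N=X_k-I(b_{e_k})+I(b_k^N).
\]
Along a subsequence, $\|X^N-X\|_{p\var}\to0$ almost surely on $[0,t]$, and the norms $\|I(b_k^N)\|_{p\var}$ stay bounded. Each $M^{e_k}$ is a multiple of a Brownian motion, so $X$ has finite $q$-variation. The paths of finite $q$-variation form a Banach algebra. Hence $\|\partial_kF(X^N)-\partial_kF(X)\|_{q\var}\to0$, and by Young's inequality
\begin{equation}\label{eq:young}
 \int_0^t\partial_kF(X^N)\dd I(b_k^N)-I(\partial_kF\,b_k^N)_t\to0\qquad\text{almost surely}.
\end{equation}

By iv, $X^N$ is a semimartingale with brackets $[X_j^N,X_k^N]_t=2a_{jk}t$. Apply the classical It\^o formula to $F(X^N)$. By~\eqref{eq:young} and the uniform convergence of $X^N$,
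\[
 \sum_kI(\partial_kF\,b_k^N)_t\to F(u_t)-F(u_0)-I(\cL_0F)_t-\sum_k\int_0^t\partial_kF(u_s)\dd M_s^{e_k}
\]
in probability. The left side also converges weakly in $L^1(\P)$ to $I(\cL F-\cL_0F)_t$, by~\eqref{eq:approx} and the boundedness of $I$. A weakly convergent sequence in $L^1$ is uniformly integrable, so the limits agree. Thus $M^F=\sum_k\int_0^\cdot\partial_kF(u_s)\dd M_s^{e_k}$, which is a martingale by ii.
\end{proof}

\section{Energy solutions and the forward equation}

\subsection{The energy identity}\label{sec:forward}

A measurable, locally bounded map $t\mapsto p_t\in L^2(\mu)$ \emph{solves the forward equation} if for every $t\ge0$
\begin{equation}\label{eq:forward}
 r_t:=\int_0^tp_s\dd s\in\cH^1\qquad\text{and}\qquad(p_t-p_0,F)=(\cL F,r_t)\quad\text{for all }F\in\cP.
\end{equation}

\begin{proposition}\label{prop:forward}
A solution of the forward equation is determined by $p_0$, and it satisfies
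\begin{equation}\label{eq:identity}
 (p_t-p_0,r_t)=-\cE(r_t,r_t),\qquad t\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Fix $t$ and write $r=r_t$ and $r^{\le m}=\sum_{n\le m}r^{(n)}$. By~\eqref{eq:sector}, each $\cT_n$ extends continuously to $\cH^1\times\cH^1$. For $F\in\cP$ of degree at most $m$, \eqref{eq:structure} therefore gives
\[
 (p_t-p_0,F)+\cE(F,r)=\sum_{n\le m}\big(\cT_n(r,F)-\cT_n(F,r)\big).
\]
Both sides are continuous in $F\in\cH^1$, so we may take $F=r^{\le m}$. All terms on the right cancel except $\cT_m(r,r)$, and so
\[
 \big|(p_t-p_0,r^{\le m})+\cE(r^{\le m},r)\big|\lesssim(m+1)\,\|r^{(m)}\|_1\|r^{(m+1)}\|_1.
\]
Now $\sum_m\|r^{(m)}\|_1\|r^{(m+1)}\|_1\le\|r\|_1^2<\infty$, while $\sum_m(m+1)^{-1}=\infty$. Hence the right side tends to zero along a subsequence, which proves~\eqref{eq:identity}.

If $p_0=0$, then $\|r_t\|^2=2\int_0^t(p_s,r_s)\dd s\le0$ by~\eqref{eq:identity}. So $r_t=0$, and $p_t=0$ by~\eqref{eq:forward}. Uniqueness follows by linearity.
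\end{proof}

\subsection{Construction of solutions}\label{sec:construction}

We use Galerkin approximations and the It\^o trick, as in~\cite{GuJ13,GPP24}. No eigenbasis is needed, because restricting a functional to $\cP_N$ cannot increase its norm. On $\R^N$ let
\[
 \cS^N=\sum_{j,k\le N}a_{jk}(\partial_j-\eta_j)\partial_k,\qquad
 v_k=\sum_{i,j\le N}\beta_{ijk}(\eta_i\eta_j-\delta_{ij}),\qquad
 \cL^N=\cS^N+v\cdot\nabla.
\]
By~\eqref{eq:gauss} and~\eqref{eq:Qb},
\begin{equation}\label{eq:restriction}
 (\cS^NF,G)=-\cE(F,G),\qquad(\cL^NF,G)=(\cL F,G),\qquad F,G\in\cP_N.
\end{equation}
There is a stationary diffusion $u^N$ with generator $\cL^N$ and standard Gaussian marginals, and its time reversal has generator $\cS^N-v\cdot\nabla$ (Lemma~\ref{lem:reversal}). We set $u^N(e_k)=0$ for $k>N$.

\begin{lemma}[It\^o trick]\label{lem:trick}
If $R\in\cP_N$ and $h\in\cH^{-1}$ agree as functionals on $\cP_N$, then, uniformly in $N$,
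\[
 \E\sup_{t\le T}\Big|\int_0^tR(u_s^N)\dd s\Big|^2\lesssim(T+T^2)\|h\|_{-1}^2.
\]
\end{lemma}

\begin{proof}
On the elements of $\cP_N$ of degree at most $\deg R$, the operator $1-\cS^N$ is injective by~\eqref{eq:restriction}, hence bijective. Let $(1-\cS^N)G=R$. Then $\|G\|_1^2=(R,G)=(h,G)$, so $\|G\|_1\le\|h\|_{-1}$. Let $M$ and $\hat M$ be the Dynkin martingales of $G$ for $u^N$ and for $u^N_{T-\cdot}$. Adding their definitions gives
\[
 \int_0^tR(u_s^N)\dd s=\int_0^tG(u_s^N)\dd s+\tfrac12\big(M_t+\hat M_T-\hat M_{T-t}\big).
\]
Since $\E M_T^2=\E\hat M_T^2=2T\cE(G,G)$, the claim follows from stationarity and Doob's inequality.
\end{proof}

\begin{proposition}\label{prop:stationary}
There is a stationary martingale solution $\bar u$ with $\bar u_t\sim\mu$ that satisfies condition iv and
\begin{equation}\label{eq:L2}
 \E\sup_{t\le T}|I(h)_t|^2\lesssim(T+T^2)\|h\|_{-1}^2,\qquad h\in\cH^{-1}.
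\end{equation}
For every probability density $g\in L^2(\mu)$, it remains a martingale solution satisfying iv under the measure $g(\bar u_0)\P$.
\end{proposition}

\begin{proof}
Let $F,Q\in\cP$ and take $N$ so large that $F,Q\in\cP_N$. Let $M^{N,F}$ be the Dynkin martingale of $F$ for $u^N$. By~\eqref{eq:restriction} and Lemma~\ref{lem:trick},
\begin{equation}\label{eq:close}
 \E\sup_{t\le T}\Big|F(u_t^N)-F(u_0^N)-\int_0^tQ(u_s^N)\dd s-M_t^{N,F}\Big|^2\lesssim_T\|\cL F-Q\|_{-1}^2.
\end{equation}
Since $\cP$ is dense in $\cH^{-1}$, we can make the right side arbitrarily small by choosing $Q$.

Take $F=\eta_k$. Then $M^{N,F}$ is a Brownian motion with variance $2a_{kk}$. The processes $\int_0^\cdot Q(u^N_s)\dd s$ are tight, because their derivatives are bounded in $L^2(\P\otimes\mathrm ds)$ on $[0,T]$. By~\eqref{eq:close}, $(u^N(e_k))_N$ is tight. So a subsequence of $(u^N)$ converges in law in $C(\R_+,\R^\N)$ to a stationary process $\bar u$ with marginals $\mu$. We give it its augmented natural filtration. Lemma~\ref{lem:trick} and Fatou's lemma yield~\eqref{eq:L2} for $h\in\cP$, and $I$ extends to $\cH^{-1}$ with the same bound.

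By~\eqref{eq:L2}, the bound~\eqref{eq:close} also holds for the pair $(\bar u,M^F)$. Letting first $N\to\infty$ and then $Q\to\cL F$, we find that $(u^N,M^{N,F})$ converges in law to $(\bar u,M^F)$, see~\cite[Thm.~3.2]{Bil99}. Since $\E|M_t^{N,F}|^2=2t\cE(F,F)$, the limit $M^F$ is a square-integrable martingale. If $f$ lies in the span of the $e_k$, then $M^f=M^{\eta(f)}$ is a Brownian motion with variance $2\langle Af,f\rangle$.

A general $f\in S$ is a limit in $V$ of such $f_n$. We have $\|\eta(Af)\|_{-1}+\|b_f\|_{-1}\lesssim\|f\|_V$ on $S$. So by~\eqref{eq:L2} and Doob's inequality, all terms in condition iv for $f_n$ converge in $L^2(\P;C[0,T])$. This gives a continuous version of $\bar u(f)$ that satisfies iv. Conditions ii and iii follow from $\bar u_t\sim\mu$ and~\eqref{eq:L2}.

Under $g(\bar u_0)\P$, conditions ii and iii follow from the Cauchy--Schwarz inequality. The density is $\cF_0$-measurable and square-integrable, so square-integrable martingales remain martingales with the same brackets.
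\end{proof}

\begin{theorem}[Existence]\label{thm:existence}
Under Assumption~\ref{C}, the process $\bar u$ is an energy solution with initial law $\nu$ under the measure $\frac{\mathrm d\nu}{\mathrm d\mu}(\bar u_0)\P$.
\end{theorem}

\begin{proof}
It remains to check condition v, and by absolute continuity we may do so under $\P$. For each large $j$, select the first index $N$ with $\varepsilon_N\le2^{-j}$. After relabelling, Assumption~\ref{C} gives $\varepsilon_j\simeq2^{-j}$. For $f\in S$, the differences $h_j=b_f^{\rho_{j+1}}-b_f^{\rho_j}$ then satisfy $\|h_j\|_{-1}\lesssim2^{-j}$ and $\|h_j\|\lesssim2^{\alpha j}$. Choose $0<\theta<1/(1+\alpha)$ and $2/(1+\theta)<p<2$. By the interpolation bound of Lemma~\ref{lem:variation},
\[
 \E\|I(b_f)-I(b_f^{\rho_N})\|_{p\var}\le\sum_{j\ge N}\E\|I(h_j)\|_{p\var}\lesssim\sum_{j\ge N}2^{-j(1-\theta-\alpha\theta)}\to0.\qedhere
\]
\end{proof}

\subsection{Uniqueness proof: Regularity of the occupation density}\label{sec:uniqueness}

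By Lemma~\ref{lem:ito}, the following result contains Theorem~\ref{thm:intro-un}.

\begin{theorem}[Uniqueness]\label{thm:uniqueness}
The law of a martingale solution $u$ is determined by the law of $u_0$. There is a Markov semigroup $(P_t)$ on $L^2(\mu)$, independent of $u$ and preserving $\mu$, such that
\begin{equation}\label{eq:markov}
 \E[F(u_{s+t})\mid\cF_s]=P_tF(u_s),\qquad F\in L^2(\mu),\quad s,t\ge0.
\end{equation}
If $\|\cdot\|_{\dot V}$ vanishes only at $0\in V$, then the solution with initial law $\mu$ is ergodic.
\end{theorem}

\begin{proof}
\emph{1. The forward equation.} Fix $s\ge0$ and a bounded $\cF_s$-measurable variable $Z$. By condition ii,
\[
 (p_t,F)=\E[ZF(u_{s+t})],\qquad F\in L^2(\mu),
\]
defines a measurable, locally bounded map $t\mapsto p_t\in L^2(\mu)$. Its primitive satisfies
\[
 (h,r_t)=\E\big[Z\big(I(h)_{s+t}-I(h)_s\big)\big],\qquad h\in\cP.
\]
By the energy estimate, the right side is a bounded functional of $h\in\cH^{-1}$. Hence $r_t\in\cH^1$, and the identity holds for all $h\in\cH^{-1}$. Take $h=\cL F$ with $F\in\cP$. Since $M^F$ is a martingale, we get $(\cL F,r_t)=(p_t-p_0,F)$. So $(p_t)$ solves the forward equation, and by Proposition~\ref{prop:forward} it is determined by $p_0$.

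\emph{2. Uniqueness in law and the Markov property.} Suppose that two martingale solutions have the same joint law at times $0=t_0<\dots<t_n$. Apply Step~1 to each of them, with $s=t_n$ and $Z=\prod_{i\le n}F_i(u_{t_i})$ for bounded $F_i$. They produce the same $p_0$, hence the same $p_t$. So their joint laws also agree at the times $t_0,\dots,t_n,t_n+t$, and uniqueness follows by induction. Likewise, for any $Z$ as in Step~1, the variables $Z$ and $\E[Z\mid u_s]$ produce the same $p_0$. Therefore
\[
 \E[ZF(u_{s+t})]=\E\big[\E[Z\mid u_s]\,F(u_{s+t})\big]=\E\big[Z\,\E[F(u_{s+t})\mid u_s]\big],
\]
which is the Markov property.

\emph{3. Invariance and the semigroup.} By~\eqref{eq:structure} we have $(\cL F,1)=0$, so $p_t\equiv1$ solves the forward equation. Thus $u_0\sim\mu$ implies $u_t\sim\mu$. To obtain transition operators on all of $L^2(\mu)$, take $\bar u$ from Proposition~\ref{prop:stationary} and set $P_tF(\bar u_0)=\E[F(\bar u_t)\mid\bar u_0]$. These are Markov operators preserving $\mu$. Under $g(\bar u_0)\P$, the density of $\bar u_t$ is $P_t^*g$. By Step~1 and linearity, $t\mapsto P_t^*g$ solves the forward equation for every $g\in L^2(\mu)$. Hence $p_t=P_t^*p_0$ in Step~1, which is~\eqref{eq:markov}. Applying~\eqref{eq:markov} to $\bar u$ gives $P_{s+t}=P_sP_t$.

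\emph{4. Ergodicity.} Let $\Gamma$ be a shift-invariant event for $\bar u$, and write $\P(\Gamma\mid\bar u_0)=g(\bar u_0)$. By the Markov property, $g(\bar u_t)=\P(\Gamma\mid\cF_t)\to\mathbf1_\Gamma$ in $L^1$. By stationarity, $\E|g(\bar u_t)-\mathbf1_\Gamma|$ does not depend on $t$, so $g(\bar u_t)=\mathbf1_\Gamma$ almost surely for each $t$. Step~1 with $s=0$ and $Z=g(\bar u_0)$ gives $p_t\equiv g$. Hence $g=r_1\in\cH^1$, and $\cE(g,g)=0$ by~\eqref{eq:identity}.

On the $n$-th chaos, $D$ is bounded from $\cH^1$ to $L^2(\mu;V)$ by~\eqref{eq:gauss}. So $Dg^{(n)}$ takes values in $V$, and $\|Dg^{(n)}\|_{\dot V}=0$ almost surely. The hypothesis gives $n\|g^{(n)}\|^2=\E_\mu\|Dg^{(n)}\|_H^2=0$. Thus $g$ is constant and $\P(\Gamma)\in\{0,1\}$.
\end{proof}

\section{Examples}\label{sec:examples}

Equations with boundary conditions are discussed in~\cite[Sec.~4]{GPP24}. Our two examples concern the hypotheses of the existence theorem.

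\begin{example}[Fractional Burgers equation on the line]
Let $\gamma\in[3/4,1]$, where $\gamma=3/4$ is the critical case. Take $H=L^2(\R)$, the Schwartz space $S$, $A=(-\Delta)^\gamma$, $V=H^\gamma(\R)$ with $\|f\|_{\dot V}^2=\langle Af,f\rangle$, and $B(f,g)=\partial_x(fg)$. Then $A$ has no eigenvectors. The bound in Assumption~\ref{B} follows from the Cauchy--Schwarz inequality in Fourier variables and
\[
 k^2\int_\R\frac{\mathrm d\ell}{1+|\ell|^{2\gamma}+|k-\ell|^{2\gamma}}\lesssim k^2(1+|k|)^{1-2\gamma}\lesssim|k|^{2\gamma}.
\]
Let $\rho_N$ be the Fourier cutoff to $[-N,N]$. The integral over $\max(|\ell|,|k-\ell|)>N$ is $O(N^{1-2\gamma})$, so Assumption~\ref{C} holds with $\varepsilon_N=N^{1/2-\gamma}$. Both theorems apply.
\end{example}

\begin{example}[Nonexistence for lacunary rates]\label{ex:lacunary}
Let $H=\ell^2(\N_0)$, $\varepsilon_0=1$, $\varepsilon_k=\exp(-1/\varepsilon_{k-1})$ and $c_k=\varepsilon_{k-1}/\varepsilon_k$. Put
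\[
 Ae_k=\varepsilon_k^{-2}e_k,\qquad\|f\|_{\dot V}^2=\langle Af,f\rangle,\qquad
 \langle B(\varphi),f\rangle=\sum_{k\ge1}c_k(\varphi_{kk}f_0-\varphi_{0k}f_k).
\]
The space $S=\bigcap_n\operatorname{dom}A^n$ is nuclear Fr\'echet. Let $\rho_N$ project onto $e_0,\dots,e_N$. The $k$-th summand of $B$ is bounded by $2\varepsilon_{k-1}\|\varphi\|_{V\otimes H}\|f\|_{\dot V}$, so inserting $\rho_N$ in $\varphi$ or in $f$ causes an error $O(\varepsilon_N)$. Also $\|\rho_N\|_{L(H,V)}\lesssim\varepsilon_N^{-1}$ and $\|\rho_Nf-f\|_V\lesssim\varepsilon_N\|Af\|_H$. Thus the stated hypotheses of the existence theorem in~\cite{GPP24} hold. So do ours, except for the lower bound on $\varepsilon_{N+1}/\varepsilon_N$.

Suppose that $u$ is an energy solution with $u_0\sim\mu$. By Theorem~\ref{thm:uniqueness} it has the law of $\bar u$, so it is stationary and satisfies~\eqref{eq:L2}. Let $Y=I(b_{e_0})$, where $b_{e_0}=\sum_{j\ge1}c_j(\eta_j^2-1)$, and let $\tau=\varepsilon_{k-1}\varepsilon_k^2$. The sum over $j<k$ has $L^2(\mu)$ norm $O(1/\varepsilon_{k-1})$, and the sum over $j>k$ has $\cH^{-1}$ norm $O(\varepsilon_k)$. Both therefore contribute $O(\varepsilon_k^2)=o(c_k\tau)$ to $Y_\tau$ in $L^2(\P)$. For $t\le\tau$, condition iv and~\eqref{eq:L2} give $\E|u_t(e_k)-u_0(e_k)|^2\lesssim\varepsilon_{k-1}$. Hence $Y_\tau/(c_k\tau)$ is bounded in $L^2$, and its $L^1$ distance to $u_0(e_k)^2-1$ tends to zero as $k\to\infty$. By stationarity, the variables
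\[
 \Sigma_k=c_k^{-1}\sum_{1\le i\le1/\tau}|Y_{i\tau}-Y_{(i-1)\tau}|
\]
are bounded in $L^2$, and $\E\Sigma_k\to\E_\mu|\eta_0^2-1|>0$. But by condition v, $Y$ has finite $p$-variation on $[0,1]$ for some $p<2$. H\"older's inequality then gives $\Sigma_k\le\varepsilon_k^{2/p-1}\varepsilon_{k-1}^{1/p-2}\|Y\|_{p\var}\to0$ almost surely, a contradiction. Martingale solutions still exist and are unique in this example.
\end{example}

\appendix
\section{Auxiliary results}

The two routine facts below are used only in Section~\ref{sec:construction}.

\begin{lemma}\label{lem:reversal}
The diffusions on $\R^N$ with generators $\cS^N\pm v\cdot\nabla$ do not explode and preserve the standard Gaussian measure. Their stationary versions are time reversals of each other.
\end{lemma}

\begin{proof}
The cubic part of $v(x)\cdot x$ vanishes, so $(\cS^N\pm v\cdot\nabla)|x|^2\lesssim_N1+|x|^2$. This excludes explosion. By~\eqref{eq:cyclic},
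\[
 v_k=\sum_{j\le N}(\eta_j-\partial_j)\Psi_{jk},\qquad\Psi_{jk}=\tfrac23\sum_{i\le N}(\beta_{ijk}-\beta_{ikj})\eta_i=-\Psi_{kj}.
\]
Multiplying $\Psi$ by a smooth cutoff gives a field $\tilde v\in C_c^\infty$ that equals $v$ on a given ball and satisfies $\sum_k(\eta_k-\partial_k)\tilde v_k=0$. The operators $\cS^N\pm\tilde v\cdot\nabla$ are then adjoint to each other on $C_b^\infty$ for the Gaussian measure. Their noise is additive and their drifts have bounded derivatives, so their semigroups $P_t^\pm$ preserve $C_b^\infty$. Differentiating $(P_s^+F,P_{t-s}^-G)$ in $s$ gives $(P_t^+F,G)=(F,P_t^-G)$ for $F,G\in C_b^\infty$. By non-explosion, this identity persists when the cutoff is removed. Taking $F=1$ or $G=1$ gives invariance, and the identity then describes the time reversal.
\end{proof}

\begin{lemma}\label{lem:variation}
Let $\theta\in(0,1)$ and $2/(1+\theta)<p<2$. For the process $\bar u$ and $h\in L^2(\mu)$, the $p$-variation norm on $[0,T]$ satisfies $\E\|I(h)\|_{p\var}\lesssim_{T,p,\theta}\|h\|_{-1}^{1-\theta}\|h\|^\theta$.
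\end{lemma}

\begin{proof}
Let $\Delta_{n,i}$ be the increment of $I(h)$ over the $i$-th dyadic interval of length $2^{-n}T$. By stationarity and~\eqref{eq:L2},
\[
 \|\Delta_{n,i}\|_{L^2(\P)}\lesssim_T\min\big(2^{-n/2}\|h\|_{-1},\,2^{-n}\|h\|\big)\le2^{-n(1+\theta)/2}\|h\|_{-1}^{1-\theta}\|h\|^\theta.
\]
Up to endpoints, every interval is a disjoint union of dyadic intervals, with at most two of each length. Minkowski's inequality therefore gives $\|I(h)\|_{p\var}\le2\sum_n(\sum_i|\Delta_{n,i}|^p)^{1/p}$. Take expectations and use $\sum_n2^{n/p-n(1+\theta)/2}<\infty$.
\end{proof}

\end{document}
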